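\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pxi}{P_{\xi^\perp}}

\begin{document}

\title[Sharp weighted inequalities for $k$-plane transforms]
{A short proof of the sharp weighted inequalities for $k$-plane transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubin found the norms of the $k$-plane transform and of the $j$-plane to
$k$-plane transform between $L^p$ spaces with radial power weights. We give a
short proof of both results, for all $1\le p\le\infty$ and all admissible
weights. The first rests on H\"older's inequality on a single plane and
Fubini's theorem, and the second is a corollary of the first. The proof also
shows that the norms are not attained when $1<p<\infty$.
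\end{abstract}

\maketitle

\section{Introduction}

Power-weighted estimates for the hyperplane Radon transform were proved by
Quinto \cite{Q} in $L^2$ and by Kumar and Ray \cite{KR} in $L^p$, in both cases
with the aid of spherical harmonics. Rubin \cite{R14} extended them to planes
of any dimension and found the exact operator norms. The purpose of this note
is to prove his two main theorems more simply.

We keep the notation of \cite{R14}. Let $G_{n,k}$, $k<n$, be the Grassmannian
of $k$-dimensional subspaces of $\R^n$, with its invariant probability measure
$d\xi$. An affine $k$-plane is written as $\tau=(\xi,u)=\xi+u$ with
$u\in\xi^\perp$, and $|\tau|=|u|$ is its distance from the origin. The set
$\Pi_{n,k}$ of these planes carries the measure $d\tau=d\xi\,du$, where $du$ is
Lebesgue measure on $\xi^\perp$; in particular, $\Pi_{n,0}=\R^n$. The space
$L^p_\nu(\Pi_{n,k})$ is defined by the norm
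\[
\|\varphi\|_{p,\nu}=\big\|\,|\tau|^\nu\varphi(\tau)\big\|_{L^p(d\tau)},
\qquad 1\le p\le\infty .
\]
For $0\le j<k<n$, the two transforms are
\begin{align}
(R_kf)(\xi,u)&=\int_\xi f(u+y)\,dy, \label{Rk}\\
(R_{j,k}f)(\xi,u)&=\int_{\eta\subset\xi}d_\xi\eta
   \int_{\xi\cap\eta^\perp}f(\eta,u+y)\,dy, \label{Rjk}
\end{align}
where $d_\xi\eta$ is the invariant probability measure on the $j$-dimensional
subspaces of $\xi$. As usual, $1/p+1/p'=1$ and
$\sigma_{m-1}=2\pi^{m/2}/\Gamma(m/2)$.

\begin{theorem}[Rubin]\label{T1}
Suppose that $1\le p\le\infty$ and $\mu>k-n/p$, and put $\nu=\mu-k/p'$. The
operator $R_k:L^p_\mu(\R^n)\to L^p_\nu(\Pi_{n,k})$ is bounded, and
\begin{equation}\label{N1}
\|R_k\|=\pi^{k/2}\Big(\frac{\sigma_{n-k-1}}{\sigma_{n-1}}\Big)^{1/p}\,
\frac{\Gamma((\mu+n/p-k)/2)}{\Gamma((\mu+n/p)/2)} .
\end{equation}
\end{theorem}

\begin{theorem}[Rubin]\label{T2}
Suppose that $1\le p\le\infty$ and $\mu>k-n/p-j/p'$, and put
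$\nu=\mu-(k-j)/p'$. The operator
$R_{j,k}:L^p_\mu(\Pi_{n,j})\to L^p_\nu(\Pi_{n,k})$ is bounded, and
\begin{equation}\label{N2}
\|R_{j,k}\|=\pi^{(k-j)/2}
\Big(\frac{\sigma_{n-k-1}}{\sigma_{n-j-1}}\Big)^{1/p}\,
\frac{\Gamma((\mu+n/p-k+j/p')/2)}{\Gamma((\mu+n/p-j/p)/2)} .
\end{equation}
\end{theorem}

The proof in \cite{R14} transfers the norms to $O(n)\times(0,\infty)$, rewrites
the transform as an integral over a hemisphere, and applies Minkowski's
integral inequality. Sharpness is obtained by duality, from a matched pair of
test functions, with separate choices for $p=1$ and $p=\infty$. The whole scheme
is then repeated for $R_{j,k}$. A second proof of Theorem \ref{T1}, in
\cite[Section 3.3]{R12}, avoids the hemisphere and retains the other steps.
Deshmukh and Kumar \cite[Section 6]{DK} have recently applied Rubin's method to
a weighted variant of $R_k$.

Here we work with \eqref{Rk} as it stands. H\"older's inequality on each plane,
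integrated over all planes, gives the upper bound, so neither the operator nor
the norms have to be transferred to a group. The lower bound is read off from
one test function, without duality and for all $p$ at once. The only
computation is Lemma \ref{L}. Theorem \ref{T2} needs no further computation: it
follows from Theorem \ref{T1} in dimension $n-j$. In Section 5 we use the same
argument to answer a question from \cite{R19} about extremal functions.

The ingredients are classical. The upper bound is an instance of Schur's test
\cite{Sch}, with a power as the auxiliary function, as in the theory of
homogeneous kernels \cite[Chapter IX]{HLP}. The Cauchy--Schwarz inequality on
each plane is also the standard way to bound the Radon transform on $L^2$ of a
ball \cite[Section II.1]{Na}. Our test function is the truncated power used in
\cite{R14}. Plane transforms in the fibers $\eta^\perp$, on which Section 4 is
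based, occur in the inversion theory of $R_{j,k}$; see \cite{RW}. No result of
these works is assumed below.

\section{Preliminaries}

\noindent{\bf Notation.} We write $\Pxi$ for the orthogonal projection onto
$\xi^\perp$, and set
\[
\varkappa=\frac{\sigma_{n-k-1}}{\sigma_{n-1}},\qquad
c(a)=\pi^{k/2}\,\frac{\Gamma((a-k)/2)}{\Gamma(a/2)}\quad (a>k).
\]
Planes through the origin form a null set and are ignored. Upper bounds are
proved for Borel functions $f\ge0$, so the order of integration may be changed
freely. Applied to $|f|$, they show that the transform of any $f\in L^p_\mu$
converges absolutely almost everywhere and obeys the same bound.

The following formulas are known; the second is equivalent to the weighted
$L^1$ identity in \cite[Theorem 2.3]{R04}. We derive both by the familiar device
of integrating a Gaussian.

\begin{lemma}\label{L}
For $a>k$,
\begin{align}
\int_\xi|u+y|^{-a}\,dy&=c(a)\,|u|^{k-a},
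   && u\in\xi^\perp\setminus\{0\}, \label{A}\\
\int_{G_{n,k}}|\Pxi x|^{a-n}\,d\xi&=\varkappa\,c(a)\,|x|^{a-n},
   && x\in\R^n\setminus\{0\}. \label{B}
\end{align}
\end{lemma}

\begin{proof}
For $s>0$ put
$\gamma(s)=\int_0^\infty e^{-\pi r^2}r^{s-1}dr=\frac12\pi^{-s/2}\Gamma(s/2)$,
so that $c(a)=\gamma(a-k)/\gamma(a)$. To get \eqref{A}, integrate the identity
\[
\int_\xi e^{-\pi r^2|u+y|^2}\,dy=r^{-k}e^{-\pi r^2|u|^2}
\]
against $r^{a-1}dr$ over $(0,\infty)$. The left side of \eqref{B} is radial and
homogeneous in $x$, so it equals $\lambda|x|^{a-n}$ for some
$\lambda\in[0,\infty]$. Integrating this equality against $e^{-\pi|x|^2}dx$
gives
\[
\lambda\,\sigma_{n-1}\gamma(a)
=\int_{G_{n,k}}d\xi\int_{\xi^\perp}|u|^{a-n}e^{-\pi|u|^2}\,du
=\sigma_{n-k-1}\gamma(a-k).\qedhere
\]
\end{proof}

\section{The norm of the $k$-plane transform}

\subsection{Proof of Theorem \ref{T1}}
Put $a=\mu+n/p$. The hypotheses say that $a>k$ and
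\begin{equation}\label{E}
\nu+(n-k)/p=a-k,
\end{equation}
and the assertion is that $\|R_k\|=\varkappa^{1/p}c(a)$.

\smallskip
STEP 1 (upper bound). If $p=\infty$, then $f\le\|f\|_{\infty,\mu}|x|^{-a}$
almost everywhere, and \eqref{A} gives the bound. Let $p<\infty$. H\"older's
inequality for the product $(f|x|^{a/p'})\cdot|x|^{-a/p'}$ on the plane
$\xi+u$, together with \eqref{A}, yields
\begin{equation}\label{H}
(R_kf)(\xi,u)^p\le\big(c(a)|u|^{k-a}\big)^{p-1}
\int_\xi f(u+y)^p\,|u+y|^{a(p-1)}\,dy .
\end{equation}
Multiply by $|u|^{\nu p}$. By \eqref{E}, the power of $|u|$ on the right becomes
$a-n$. Now integrate in $u$ and $\xi$, write $x=u+y$, so that $u=\Pxi x$, and
use \eqref{B}:
\begin{align*}
\|R_kf\|_{p,\nu}^p
&\le c(a)^{p-1}\int_{\R^n}f(x)^p\,|x|^{a(p-1)}
      \int_{G_{n,k}}|\Pxi x|^{a-n}\,d\xi\,dx\\
&=\varkappa\,c(a)^p\int_{\R^n}f(x)^p\,|x|^{ap-n}\,dx
 =\varkappa\,c(a)^p\,\|f\|_{p,\mu}^p .
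\end{align*}

STEP 2 (lower bound). Let $1\le p\le\infty$ and $s>a$. Take $f(x)=|x|^{-s}$ for
$|x|>1$ and $f(x)=0$ otherwise. A plane with $|\tau|>1$ misses the closed unit
ball, so for such planes $(R_kf)(\tau)=c(s)|\tau|^{k-s}$ by \eqref{A}. Polar
coordinates and \eqref{E} give
\[
\|f\|_{p,\mu}=\sigma_{n-1}^{1/p}\,N,\qquad
\|R_kf\|_{p,\nu}\ge c(s)\,\sigma_{n-k-1}^{1/p}\,N,
\]
where $N\in(0,\infty)$ is the norm of $r^{a-s}$ in $L^p((1,\infty),dr/r)$. Hence
$\|R_k\|\ge\varkappa^{1/p}c(s)$, and we let $s\downarrow a$. \qed

\subsection{The conditions on $\mu$ and $\nu$}\label{nec}
Neither condition can be relaxed. Replacing $f(x)$ by $f(x/t)$ multiplies
$\|f\|_{p,\mu}$ by $t^{a}$ and $\|R_kf\|_{p,\nu}$ by $t^{k+\nu+(n-k)/p}$, so
boundedness forces \eqref{E}. If \eqref{E} holds but $a\le k$, then the estimate
$\|R_k\|\ge\varkappa^{1/p}c(s)$ of Step 2 is valid for every $s>k$, and
$c(s)\to\infty$ as $s\downarrow k$.

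\section{The norm of the $j$-plane to $k$-plane transform}

\subsection{Proof of Theorem \ref{T2}}
Let $C$ be the right side of \eqref{N2}. When $(n,k)$ is replaced by
$(n-j,k-j)$, the hypotheses of Theorem \ref{T1} turn into those of Theorem
\ref{T2}, and the constant \eqref{N1} turns into $C$.

For $\eta\in G_{n,j}$, let $R^\eta$ be the $(k-j)$-plane transform in the
$(n-j)$-dimensional space $\eta^\perp$, and let $f_\eta=f(\eta,\cdot)$. If
$\eta\subset\xi$, the orthogonal complement of $\xi\cap\eta^\perp$ in
$\eta^\perp$ is $\xi^\perp$. Thus the definition \eqref{Rjk} reads
\begin{equation}\label{avg}
(R_{j,k}f)(\xi,u)=\int_{\eta\subset\xi}
   (R^\eta f_\eta)(\xi\cap\eta^\perp,u)\,d_\xi\eta .
\end{equation}
The group $O(n)$ acts transitively on the pairs $\eta\subset\xi$, so they carry
only one invariant probability measure. Averaging over $\eta\subset\xi$ and then
over $\xi$ is therefore the same as averaging over the $(k-j)$-dimensional
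subspaces $\xi\cap\eta^\perp$ of $\eta^\perp$ and then over $\eta$. Hence
Jensen's inequality in \eqref{avg}, followed by Theorem \ref{T1}, gives
\begin{equation}\label{J}
\begin{split}
\|R_{j,k}f\|_{p,\nu}^p
&\le\int_{G_{n,j}}\|R^\eta f_\eta\|_{p,\nu}^p\,d\eta\\
&\le C^p\int_{G_{n,j}}\|f_\eta\|_{p,\mu}^p\,d\eta=C^p\,\|f\|_{p,\mu}^p
\end{split}
\end{equation}
for $p<\infty$. For $p=\infty$ the same chain holds with essential suprema in
place of integrals of $p$th powers.

If $f(\zeta)=f_0(|\zeta|)$, the integrand in \eqref{avg} depends only on $|u|$.
Then $f$ and $R_{j,k}f$ have the same norms as the function $f_0(|x|)$ on
$\R^{n-j}$ and its $(k-j)$-plane transform. The test functions of Step 2 are
radial, so $\|R_{j,k}\|\ge C$. \qed

\smallskip
Since radial functions suffice in Section \ref{nec}, the conditions on $\mu$ and
$\nu$ in Theorem \ref{T2} are necessary as well.

\subsection{The dual transforms}
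These are handled by duality, as in \cite{R14}. The dual transform $R_{j,k}^*$
is the transpose of $R_{j,k}$ with respect to $d\zeta$ and $d\tau$. Its norm from
$L^p_\mu(\Pi_{n,k})$ to $L^p_\nu(\Pi_{n,j})$ is thus the norm of $R_{j,k}$ from
$L^{p'}_{-\nu}(\Pi_{n,j})$ to $L^{p'}_{-\mu}(\Pi_{n,k})$. If $\nu=\mu-(k-j)/p$
and $b=(n-k)/p'-\mu>0$, Theorem \ref{T2} gives
\[
\|R_{j,k}^*\|=\pi^{(k-j)/2}
\Big(\frac{\sigma_{n-k-1}}{\sigma_{n-j-1}}\Big)^{1/p'}\,
\frac{\Gamma(b/2)}{\Gamma((b+k-j)/2)} .
\]

\section{Some consequences and a question}

{\bf 1.} Rubin \cite[Section 2.1, comment 4]{R19} asked whether the norms
\eqref{N1} and \eqref{N2} are attained when $p\ne1$. The case of equality in
\eqref{H} provides the answer. Note that $R_{0,k}=R_k$.

\begin{proposition}
Under the hypotheses of Theorem \ref{T2}, the norm of $R_{j,k}$ is attained at
$f(\zeta)=|\zeta|^{-\mu}$ if $p=\infty$. It is not attained at any nonzero $f$
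if $1<p<\infty$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{avg} and \eqref{A}. Let $1<p<\infty$ and
$\|R_{j,k}f\|_{p,\nu}=C\|f\|_{p,\mu}<\infty$. The same equality then holds for
$|f|$, so we may assume that $f\ge0$.

Consider first $j=0$. For almost every plane, \eqref{H} is an equality with
finite sides, so $F=|x|^af$ is constant almost everywhere on that plane.
Consequently, for almost every $\xi$ we have $F(\cdot+y)=F$ a.e.\ for each
$y\in\xi$. These subspaces $\xi$ span $\R^n$, because the subspaces lying in a
given hyperplane form a null set. So $F$ is invariant under all translations,
and hence is constant a.e. Since $|x|^{-a}\notin L^p_\mu(\R^n)$, we get $f=0$.

For $j>0$, equality in \eqref{J} forces
$\|R^\eta f_\eta\|_{p,\nu}=C\|f_\eta\|_{p,\mu}<\infty$ for almost every $\eta$.
By the previous case, $f_\eta=0$ for these $\eta$.
\end{proof}

{\bf 2.} If $\mu=n/p'$, then $a=n$, the factor $|\Pxi x|^{a-n}$ disappears, and
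Step 1 needs no integration in $\xi$. Since $c(n)=1/\varkappa$, we obtain for
\emph{every} fixed $\xi\in G_{n,k}$ that
\[
\big\|\,|u|^{(n-k)/p'}(R_kf)(\xi,u)\big\|_{L^p(\xi^\perp)}
\le\varkappa^{-1/p'}\,\|f\|_{p,\,n/p'} .
\]
Step 2 shows that the constant is sharp. For this value of $\mu$, Theorem
\ref{T1} therefore remains true when $d\xi$ is replaced by an arbitrary
probability measure on $G_{n,k}$. For other $\mu$ and a non-invariant measure,
Step 2 still gives \eqref{N1} as a lower bound, but we have not determined the
exact norm.

\end{document}
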